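\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\pfr}{\mathfrak{p}}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Reciprocity and open image theorems for towers of nested square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Galois group of the $n$-th iterate of $x^2+a$ is expected to have bounded index in the $n$-fold wreath product of $C_2$, whenever the iterates are irreducible and the critical orbit is infinite. We prove this unconditionally for all such rational $a$ in the real hyperbolic windows of odd period, and for a proportion tending to $1$ of the integers of cyclotomic fields of large odd conductor. For two thirds of the rationals outside $(-2,-1)$, we show that if the group is full for the second iterate, then it is full for every iterate. This includes $x^2-7$, and answers a question of Castillo, Vidaux and Videla.
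\end{abstract}

MSC 2020: Primary: 11R32, 37P05, 37P15. Secondary: 11A15, 11R80

Keywords: arboreal Galois representation, iterates of quadratic polynomials, wreath product, Hilbert symbol, Gleason polynomials, totally real towers

\section{Introduction}

In their work on Julia Robinson numbers, Castillo, Vidaux and Videla \cite{CVV} studied the totally real fields $\Q(x_n)$, where $x_1=\sqrt\nu$ and $x_{n+1}=\sqrt{\nu+x_n}$. Their argument needs the Galois group of $x_n$ to be the whole $n$-fold wreath product $[C_2]^n$, which Stoll \cite{St92} had proved for non-square multiples $\nu$ of $4$. They end with the problem of finding all $\nu$ with this property, and they ask in particular about $\nu=7$. Robinson's own question has since been answered by Okazaki \cite{Ok}. We are concerned here with the Galois groups.

One consequence of our results is the following.

\begin{theorem}\label{thmnu}
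Let $\nu\ge3$ be an integer which is not congruent to $2$ modulo $4$. The Galois group of the $n$-th iterate of $x^2-\nu$ is $[C_2]^n$ for every $n$ if and only if neither $\nu$ nor $\nu-1$ is a square. In particular, this holds for $\nu=7$.
\end{theorem}

The general setting is as follows. Let $F$ be a number field, $a\in F$ and $f(x)=x^2+a$. Let $L_n$ be the splitting field of $f^{\circ n}$ over $F$. We say that $a$ is \emph{stable} if every $f^{\circ n}$ is irreducible over $F$. In this case $\Gal(L_n/F)$ is a subgroup of $[C_2]^n$, and we say that $a$ has \emph{open image} if its index is bounded independently of $n$. By analogy with Serre's theorem for elliptic curves, one expects a stable $a$ to have open image unless the orbit of $0$ is finite --- see the survey of Jones \cite{Jones}. What is needed is a new prime factor of odd multiplicity in $f^{\circ n}(0)$ for each large $n$. The $abc$ conjecture provides such primes \cite{GNT}.

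Without $abc$, the known results rest on congruences. Following Odoni \cite{Odoni}, Stoll \cite{St92} treated the positive integers $a\equiv1,2\pmod4$ and the negative integers $a\equiv0\pmod4$. Li \cite{Li20,Li21} added further families of integers, and Kao \cite{Kao} considered quadratic fields. Recently, Stoll \cite{St26} extended the results of \cite{St92,Li20,Li21} to rational parameters. He showed that the equality $\Gal(L_2/\Q)=[C_2]^2$ implies the same equality at all levels, for a set of rationals of relative density $1/2$ in the complement of an open interval.

We prove three theorems. The first one imposes no congruence condition at all.

\begin{theorem}\label{thmwindow}
Let $a\in\Q$ be such that $x^2+a$ has a real attracting cycle of odd period $\ell\ge3$. If $a$ is stable, then it has open image.
\end{theorem}

A rational number is stable as soon as its numerator is not a square up to sign. So for example, taking $\ell=3$, every rational number in the interval $[-1.768,-1.75)$ whose numerator is not a square up to sign has open image.

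For the second theorem, we order the ring of integers $\Ocal_F$ by the largest absolute value of the conjugates.

\begin{theorem}\label{thmdensity}
Suppose that $2$ is unramified in $F$, and that some prime above $2$ has residue degree $d$. Let $N$ be the number of odd primes at most $d/2$ which do not divide $d$. The set of $a\in\Ocal_F$ which are stable and have open image has lower density at least $1-2^{1-N}$.
\end{theorem}

Note that $N$ tends to infinity with $d$. Hence the density tends to $1$ along the cyclotomic fields of odd conductor, and along their real subfields of index $2$.

The third theorem determines the groups exactly. Write a rational number $a\notin(-2,-1)$ as $r/s$, with $r$ and $s$ coprime integers, $s>0$ if $a\ge-1$, and $s<0$ if $a\le-2$. We call $a$ \emph{admissible} if
$$
(r,s)\not\equiv(1,0),\ (0,1),\ (-1,1),\ (2,-1)\pmod4.
$$
The four excluded classes are those of $a=\infty$, $0$, $-1$ and $-2$. There are twelve classes in all, so the admissible numbers have relative density $2/3$.

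\begin{theorem}\label{thmrational}
Let $a\in\Q$ be admissible. If $f^{\circ2}$ is irreducible, then $a$ is stable and the index of $\Gal(L_n/\Q)$ in $[C_2]^n$ is the same for all $n\ge2$, equal to $1$ or $2$. We have $\Gal(L_n/\Q)=[C_2]^n$ for every $n$ if and only if none of $-a$, $-a-1$ and $a^2+a$ is a square.
\end{theorem}

Theorem \ref{thmrational} overlaps with \cite{St92,Li20,Li21,St26}, but its proof does not use their congruences. We do not settle the general conjecture. In particular, the case $\nu\equiv2\pmod4$ of the problem in \cite{CVV} is left open, for a reason explained at the end of the paper.

\section{Sketch of proof}

Write $c_0=0$ and $c_n=f^{\circ n}(0)$. When the orbit of $0$ is infinite, the \emph{primitive part} of $c_n$ is the ideal
$$
\bfr_n=\prod\pfr^{v_\pfr(c_n)},
$$
where the product runs over the primes $\pfr\nmid2$ of $F$ such that $v_\pfr(c_n)>0$ and $v_\pfr(c_i)=0$ for $0<i<n$. If $f^{\circ(n-1)}$ is irreducible and $\bfr_n$ is not the square of an ideal, then $L_n/L_{n-1}$ is as large as possible. We recall the proof of this in Section \ref{secgalois}.

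We call $a$ \emph{hyperbolic} if, at each real place of $F$, the sequence $(c_n)$ tends to infinity or to an attracting cycle. Theorems \ref{thmwindow} and \ref{thmdensity} come from the following criterion, which passes from some prime levels to all large levels.

\begin{proposition}\label{propcriterion}
Assume that $2$ is unramified in $F$, that $a$ is hyperbolic, and that the orbit of $0$ is infinite. If $\Norm\bfr_p\equiv3\pmod4$ for infinitely many primes $p$, then for all sufficiently large $n$, the ideal $\bfr_n$ is not a square.
\end{proposition}

The method of \cite{St92} exhibits one modulus, such as $(c_k+c_{k+1})/a$, modulo which the primitive part is $-1$, and then needs $-1$ to be a non-residue. For $a=-7$, this modulus is $1$ modulo $4$ for every $k\ge2$. Instead, we fix a prime $e$ which does not divide $n$, and consider the Jacobi symbol of $c_{j+e}-c_j$ modulo $c_n$ as a function of $j\in\Z/n\Z$. In Section \ref{secreciprocity}, four applications of quadratic reciprocity show that this function has a short period on almost all of $\Z/n\Z$, but not on all of it. In Section \ref{seccriterion}, we show that such a function is not a product of functions whose periods are proper divisors of $n$. So the primitive primes must contribute to it. In Section \ref{secexamples}, we check the hypothesis of the criterion in the two cases that we need.

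Jacobi symbols between terms of a divisibility sequence have been used for Lucas and Lehmer sequences --- see \cite{Rot} and \cite{Gran}. Our reciprocity law is a dynamical counterpart of those computations.

For Theorem \ref{thmrational} we need every level, and not only the large ones. In Section \ref{secrational} we prove the following, by computing the same symbols as traces over finite fields of characteristic $2$.

\begin{proposition}\label{proprational}
If $a\in\Q$ is admissible, then for every $n\ge3$, the ideal $\bfr_n$ is not a square.
\end{proposition}

\section{A reciprocity law for the critical orbit}\label{secreciprocity}

We write the quadratic Hilbert symbols $(x,y)_v$ additively, with values in $\F_2$. Hilbert's reciprocity law says that $\sum_v(x,y)_v=0$. Suppose that $v$ is a finite place not above $2$, and that $x$ is a unit at $v$. We put $\chi_v(x)=0$ if $x$ is a square modulo $v$, and $\chi_v(x)=1$ otherwise. We then have $(x,y)_v=v(y)\chi_v(x)$.

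If $F_v/\Q_2$ is unramified and $\gamma$ is integral, then $\sqrt{1-4\gamma}$ generates the splitting field of $T^2-T+\gamma$. This field is unramified over $F_v$, so
\begin{equation}\label{equnram}
(x,1-4\gamma)_v=v(x)\Tr(\bar\gamma),
\end{equation}
where $\Tr$ is the trace from the residue field to $\F_2$.

In this section, we assume that $2$ is unramified in $F$, that $a$ is hyperbolic, and that the orbit of $0$ is infinite. Let $S_0$ consist of the infinite places, the places above $2$, and the finite places with $v(a)\ne0$. For $v\notin S_0$, let $m(v)$ be the least $m\ge1$ such that $v(c_m)>0$, if there is one. In that case $m(v)\ge2$, and the sequence $(c_i)$ is periodic modulo $v$, with exact period $m(v)$. For $n\ge2$, the primes dividing $\bfr_n$ are those with $m(v)=n$.

By the \emph{class} of an element at $v$, we mean its image in $F_v^*/(F_v^*)^2$.

\begin{lemma}\label{lemlocal}
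There are an integer $J\ge1$ and, for each $v\in S_0$, an integer $\ell=\ell(v)\ge1$, with the following properties.
\begin{enumerate}
\item For $i\ge J$, the class of $c_i$ at $v$ depends only on $i$ modulo $\ell$.
\item Let $g\ge1$ and $j\ge J$, with $g\not\equiv j\pmod\ell$. The class of $c_g-c_j$ at $v$ depends only on $g$ and on $j$ modulo $\ell$. If $g\ge J$, it depends only on $g$ and $j$ modulo $\ell$.
\item If $\ell>1$, then one of the following holds:
\begin{enumerate}
\item $v$ lies above $2$, $v(a)=0$, and $(c_i)$ has exact period $\ell$ modulo $v$;
\item $v$ is real, and $(c_i)$ tends to an attracting cycle of exact period $\ell$. Moreover, whenever $\ell\mid i$ and $\ell\nmid g$, we have $|c_i|_v<|c_g|_v$, and $c_{g+i}$ has the sign of $c_g$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ is complex, or if $|c_i|_v$ tends to infinity, then $c_{i+1}=c_i^2(1+a/c_i^2)$ is a square in $F_v$ for large $i$, and we take $\ell=1$. This covers the finite places with $v(a)<0$.

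At the other places of $S_0$, the orbit converges to a cycle. At a real place, this is our hypothesis. If $v(a)>0$, then $f$ is a contraction of the maximal ideal, so the orbit converges to a fixed point. If $v$ lies above $2$ and $v(a)=0$, then $f$ permutes the residue field and contracts each residue class. So the orbit converges to a cycle whose period is that of $0$ modulo $v$.

Let $\ell$ be the exact period of the cycle, and put $p_i=\lim_kc_{i+k\ell}$. Since the orbit of $0$ is infinite, no $p_i$ is equal to any $c_g$, and in particular $p_i\ne0$. This gives item 1. The $p_i$ are distinct for distinct $i$ modulo $\ell$, so $|c_g-p_j|_v$ is bounded away from $0$ as $(g,j)$ runs over the pairs with $g\not\equiv j$. This gives item 2.

Finally, let $v$ be real. The set of real numbers whose orbit under $f^{\circ\ell}$ tends to $p_i$ is open and symmetric about $0$. Let $U_i$ be its component containing $p_i$. The intervals $U_i$ are disjoint, and $f(U_i)\subset U_{i+1}$. The immediate basin of an attracting cycle of a real quadratic polynomial contains the critical point \cite{Singer}, so $0\in U_0$. Hence $U_0$ is symmetric about $0$, and $c_i\in U_i$ for every $i$. Item 3(b) follows.
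\end{proof}

Let $M$ be a common multiple of the $\ell(v)$. For a prime number $e$, put $\varepsilon(e)=1$ if $\Norm\bfr_e\equiv3\pmod4$, and $\varepsilon(e)=0$ otherwise. The places outside $S_0$ which divide $c_e$ are those with $m(v)=e$, so
\begin{equation}\label{eqeps}
\varepsilon(e)=\sum_{m(v)=e}v(c_e)\chi_v(-1)=\sum_{v\in S_0}(-1,c_e)_v.
\end{equation}
In particular, for $e\ge J$, the value of $\varepsilon(e)$ depends only on $e$ modulo $M$.

For the rest of this section, $e\ge J$ is a prime, $n>e$, and $e$ does not divide $Mn$. For $j\ge0$, we define
\begin{equation}\label{eqsigma}
\sigma(j)=\sum_{m(v)\mid n}v(c_n)\,\chi_v(c_{j+e}-c_j).
\end{equation}
This makes sense, because none of these $m(v)$ divides $e$. As a function of $j$, the term indexed by $v$ has period $m(v)$.

Given $j$ with $e<j\le n$, let $h$ be the integer such that $0\le h<e$ and $j+h\equiv n\pmod e$. Put
$$
g=e-h,\qquad B=c_{j+e}-c_j,\qquad X=c_{j+h},\qquad Y=c_g-c_j.
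$$
Let $S$ be the union of $S_0$ and the set of places with $m(v)=e$.

\begin{lemma}\label{lemrec}
For $e<j\le n$, we have $\sigma(j)=\sum_{v\in S}t_v(j)$, where
$$
t_v(j)=(c_nX,B)_v+(c_eX,Y)_v.
$$
\end{lemma}
\begin{proof}
For non-zero $S$-integers $x$ and $y$ which are coprime outside $S$, write
$$
\langle x|y\rangle=\sum_{v\notin S,\ v(y)>0}v(y)\chi_v(x)\qquad\textrm{and}\qquad[x,y]=\sum_{v\in S}(x,y)_v.
$$
The symbol $\langle x|y\rangle$ depends only on $x$ modulo $y$. By Hilbert's reciprocity law, we have $\langle x|y\rangle=\langle y|x\rangle+[x,y]$.

The following congruences hold in the ring of $S$-integers:
$$
c_n\equiv X\pmod B,\qquad B\equiv Y\pmod X,\qquad X\equiv c_e\pmod Y.
$$
Indeed, modulo $B$, the sequence $(c_i)_{i\ge j}$ has period $e$. Modulo $X$, we have $c_{j+e}=f^{\circ g}(X)\equiv c_g$. Modulo $Y$, we have $X=f^{\circ h}(c_j)\equiv f^{\circ h}(c_g)=c_e$. Since $c_e$ is an $S$-unit, the congruences show that the pairs $(X,Y)$, $(X,B)$ and $(c_n,B)$ are coprime outside $S$. Therefore, we have
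$$
\begin{aligned}
\sigma(j)=\langle B|c_n\rangle&=[c_n,B]+\langle X|B\rangle\\
&=[c_n,B]+[X,B]+\langle Y|X\rangle\\
&=[c_n,B]+[X,B]+[X,Y]+\langle c_e|Y\rangle\\
&=[c_n,B]+[X,B]+[X,Y]+[c_e,Y],
\end{aligned}
$$
where the last line uses $\langle Y|c_e\rangle=0$.
\end{proof}

\begin{proposition}\label{propsigma}
\begin{enumerate}
\item We have $\sigma(j+Me)=\sigma(j)$ whenever $e<j\le n-Me$.
\item Let $e<j_1,j_2\le n$ be such that
$$
j_1\equiv j_2\equiv1\pmod M,\qquad j_1\equiv1\pmod e,\qquad j_2\equiv n+1\pmod e.
$$
We have $\sigma(j_1)+\sigma(j_2)=\varepsilon(e)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We study each of the terms $t_v(j)$. Note that $h$ and $g$ depend only on $j$ modulo $e$, and that $g\equiv j-n\pmod e$.

Suppose first that $m(v)=e$. Modulo $v$, we have $X\equiv c_n\not\equiv0$, so $c_nX$ is a square in $F_v$. Also $Y$ is a unit, because $g\not\equiv j\pmod e$. Hence
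$$
t_v(j)=v(c_e)\chi_v(c_g-c_j),
$$
which has period $e$. If $j\equiv1\pmod e$, then $c_g-c_j\equiv c_g-a=c_{g-1}^2$ modulo $v$. If $j\equiv n+1\pmod e$, then $g=1$ and $c_g-c_j=-c_{j-1}^2$. So $t_v(j_1)+t_v(j_2)=v(c_e)\chi_v(-1)$. By \eqref{eqeps}, these places contribute $\varepsilon(e)$ to $\sigma(j_1)+\sigma(j_2)$.

It remains to show that for $v\in S_0$, the function $t_v$ has period $Me$ and is constant on the $j\equiv1\pmod M$. Let $\ell=\ell(v)$. If $\ell=1$, then $c_n$, $c_e$ and $X$ have the same class, so $t_v=0$. Assume $\ell>1$, so that $\ell\nmid e$.

By Lemma \ref{lemlocal}, the classes of $X$ and $B$ depend only on $j$ modulo $Me$. So does the class of $Y$, if $g\not\equiv j\pmod\ell$. Otherwise $j+h\equiv e\pmod\ell$, and therefore
\begin{equation}\label{eqsquare}
c_eX\textrm{ is a square in $F_v$ when }g\equiv j\pmod\ell.
\end{equation}
In both cases, $t_v(j)$ depends only on $j$ modulo $Me$.

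Now let $j\equiv1\pmod M$. We have $\ell\mid j-1$, and
$$
B=c_{j+e-1}^2-c_{j-1}^2,\qquad Y=c_{g-1}^2-c_{j-1}^2.
$$
If $v$ is real, then item 3(b) of Lemma \ref{lemlocal} gives $B>0$, and also $Y>0$ unless $\ell\mid g-1$. With \eqref{eqsquare}, we obtain $t_v(j)=0$.

If $v$ lies above $2$, then $c_{j-1}$ is divisible by $2$ in $\Ocal_{F_v}$, because $2$ is unramified. By \eqref{equnram}, for any unit $c$ we have
$$
(x,c^2-c_{j-1}^2)_v=v(x)\beta(c),\qquad\textrm{where }\beta(c)=\Tr\left(\overline{c_{j-1}/2c}\right).
$$
Write $\beta=\beta(c_{j+e-1})$. Since $\beta=(2,B)_v$, it is the same for all the $j$ under consideration. The first term of $t_v(j)$ is $v(c_n)\beta+v(X)\beta$. We claim that the second term is $v(X)\beta$.

If $\ell\mid j+h$, then $g-1\equiv e\pmod\ell$, so $c_{g-1}\equiv c_{j+e-1}$ modulo $v$ and $\beta(c_{g-1})=\beta$. As $c_e$ is a unit, the claim holds. If $\ell\nmid j+h$, then $c_eX$ is a unit, and we must show that the second term is $0$. This follows from the formula above if $\ell\nmid g-1$, and from \eqref{eqsquare} if $\ell\mid g-1$. We conclude that $t_v(j)=v(c_n)\beta$, which does not depend on $j$.
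\end{proof}

\section{Proof of Proposition \ref{propcriterion}}\label{seccriterion}

We denote Euler's function by $\varphi$.

\begin{lemma}\label{lemsupport}
Let $u\colon\Z/n\Z\to\F_2$ be a sum of functions whose periods are proper divisors of $n$. If $u$ is supported on $\varphi(n)$ consecutive residues, then $u=0$.
\end{lemma}
\begin{proof}
After a translation, $U(T)=\sum_{j=0}^{n-1}u(j)T^j$ has degree less than $\varphi(n)$. The hypothesis implies that $T^n-1$ divides
$$
U(T)\prod_{q\mid n}(T^{n/q}-1)
$$
in $\F_2[T]$, where $q$ runs over the prime divisors of $n$. Write $n=2^bn'$ with $n'$ odd, and let $\zeta\in\bar\F_2$ have order $n'$. At $\zeta$, the polynomial $T^n-1$ vanishes to order $2^b$. The factors with $q$ odd do not vanish there. The factor with $q=2$, if present, vanishes to order $2^{b-1}$. So $U$ vanishes to order at least $\varphi(2^b)$ at each of the $\varphi(n')$ choices of $\zeta$, hence $U=0$.
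\end{proof}

\begin{proof}[Proof of Proposition \ref{propcriterion}]
By the hypothesis and \eqref{eqeps}, there is an invertible residue class modulo $M$ in which every prime $e\ge J$ satisfies $\varepsilon(e)=1$. The integer $n$ has at most $\log_2n$ prime factors. By the prime number theorem for arithmetic progressions, for all large $n$ we can choose a prime $e\ge J$ in this class such that
$$
e\nmid Mn\qquad\textrm{and}\qquad(M+1)e\le\varphi(n).
$$

Assume that $\bfr_n$ is a square. The terms of \eqref{eqsigma} with $m(v)=n$ then vanish. So $\sigma$ is a function on $\Z/n\Z$ which is a sum of functions whose periods are proper divisors of $n$. The same is true of $u(j)=\sigma(j+Me)+\sigma(j)$. By item 1 of Proposition \ref{propsigma}, $u$ is supported on the $(M+1)e$ residues $n-Me<j\le n+e$. Lemma \ref{lemsupport} gives $u=0$.

Thus $\sigma$ has period $\gcd(Me,n)$, which divides $M$. Choose $j_1$ and $j_2$ between $e+1$ and $(M+1)e$ satisfying the congruences in item 2 of Proposition \ref{propsigma}. They are congruent modulo $M$, so $\varepsilon(e)=\sigma(j_1)+\sigma(j_2)=0$. This is a contradiction.
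\end{proof}

\section{Some parameters that satisfy the criterion}\label{secexamples}

We start with the real windows.

\begin{proposition}\label{propwindow}
If $a\in\Q$ and $f$ has a real attracting cycle of odd period $\ell\ge3$, then the hypotheses of Proposition \ref{propcriterion} hold.
\end{proposition}
\begin{proof}
The cycle attracts the critical point, so $a$ is hyperbolic. For $a>0$, the sequence $(c_i)$ is increasing. For $-1\le a\le0$, it stays in $[a,0]$, where $f$ is decreasing, so it tends to a cycle of period at most $2$. Hence $a<-1$, and $c_1<0<c_2$. The orbit of $0$ is infinite, since the only rational parameters with a finite orbit are $0$, $-1$ and $-2$, and these have no such cycle.

Over $\Q$, we have $\ell(v)\le2$ at each finite place of $S_0$. So the finite places give the same contribution to the right side of \eqref{eqeps} for all large primes $e$. By item 3(b) of Lemma \ref{lemlocal}, the real place contributes $1$ if $e\equiv1\pmod\ell$, and $0$ if $e\equiv2\pmod\ell$. Since $\ell$ is odd, both progressions contain infinitely many primes. In one of them, $\varepsilon(e)=1$ for all large $e$.
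\end{proof}

We now let the parameter vary. Define polynomials in $\Z[t]$ by $Q_0=0$ and $Q_{n+1}=Q_n^2+t$, so that $c_n=Q_n(a)$. Modulo $2$, for $n\ge1$ we have
\begin{equation}\label{eqmod2}
Q_n=t+t^2+\dots+t^{2^{n-1}},\qquad Q_n'=1,\qquad Q_n(z^2+z)=z+z^{2^n}.
\end{equation}
In particular $Q_n$ is separable, and so is its reduction. We have $Q_n=\prod_{d\mid n}G_d$, where the \emph{Gleason polynomial} $G_n\in\Z[t]$ is the monic polynomial whose roots are the parameters for which $0$ has exact period $n$. The same description of its roots holds modulo $2$. These facts are well known --- see \cite{BFKP}. By \eqref{eqmod2}, for a parameter in $\F_{2^d}$, the period of $0$ divides $2d$.

\begin{proposition}\label{propdensity}
Let $F$, $d$ and $N$ be as in Theorem \ref{thmdensity}. The $a\in\Ocal_F$ which satisfy the hypotheses of Proposition \ref{propcriterion} have lower density at least $1-2^{1-N}$.
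\end{proposition}
\begin{proof}
Outside a set of density zero, the orbit of $0$ is infinite and no real conjugate of $a$ lies in $[-2,2]$. We consider only such $a$, and they are hyperbolic. The signs of the real conjugates of $a$ and the class of $a$ modulo $4$ are jointly equidistributed. So we may fix the signs and count classes modulo $4$.

Let $p>2[F:\Q]$ be a prime. The integer $G_p(a)=c_p/a$ is coprime to $a$. It is also coprime to $2$, because $p$ is too large to be the period of $0$ modulo a prime above $2$. Hence $\bfr_p=(G_p(a))$. At each real place, $G_p(a)$ has the sign of $a$. Therefore $\Norm\bfr_p=\pm\Norm^F_\Q G_p(a)$, with a sign that we have fixed.

Let $E$ be the set of odd primes $e\le d/2$ which do not divide $d$. For each $e\in E$, choose an infinite set $\Pi_e$ of primes $p>2[F:\Q]$, all congruent to $e$ modulo $2d$, for which the polynomials $G_p$ induce the same function on $\Ocal_F/4\Ocal_F$. The hypothesis of Proposition \ref{propcriterion} holds as soon as $\Norm\bfr_p\equiv3\pmod4$ for some $p$ in some $\Pi_e$.

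Let $\pfr$ be a prime above $2$ of residue degree $d$. Partition $\Ocal_F/4\Ocal_F$ into sets $\{a_0+2b\}$, where $b$ runs over the factor $\Ocal_F/\pfr=\F_{2^d}$ of $\Ocal_F/2\Ocal_F$. Let $\theta$ be the residue of $a_0$ modulo $\pfr$, and assume $\theta\ne0$. For $p\in\Pi_e$, we have $Q_p(\theta)=Q_e(\theta)\ne0$. Hence
$$
\frac{G_p'}{G_p}(\theta)=\frac1{Q_e(\theta)}+\frac1\theta=\frac{G_e'}{G_e}(\theta).
$$
Call this element $u_e(\theta)$. We obtain
$$
\Norm^F_\Q G_p(a_0+2b)\equiv\Norm^F_\Q G_p(a_0)+2\Tr(b\,u_e(\theta))\pmod4.
$$
So if the $N$ elements $u_e(\theta)$ are linearly independent over $\F_2$, then exactly a proportion $2^{-N}$ of the $b$ fail the test for every $e\in E$.

A linear relation among the $u_e(\theta)$ says that $\theta$ is a root of the derivative of a non-empty product of distinct $G_e$. Such a product is separable modulo $2$ and has degree less than $2^{d/2}$, so its derivative has fewer than $2^{d/2}$ roots. Counting $\theta=0$ as well, at most $2^{N+d/2}$ values of $\theta$ are lost. Since $N\le d/4$, this is a proportion at most $2^{-N}$. The two proportions add up to $2^{1-N}$.
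\end{proof}

\section{Proof of Proposition \ref{proprational}}\label{secrational}

Fix $n\ge3$. Let $R=\Z[t]/(G_n)$, let $\rho$ be the image of $t$ in $R$, and put $y_i=Q_i(\rho)$. We read the index $i$ modulo $n$. The first item of the next lemma is an instance of the dynamical units of Morton and Silverman \cite{MS} --- see also \cite{Goksel}.

\begin{lemma}\label{lemunits}
\begin{enumerate}
\item If $i\not\equiv j\pmod n$, then $y_i-y_j$ is a unit of $R$.
\item The real roots of $G_n$ lie in $(-2,-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, we may take $\rho$ to be a complex root of $G_n$. If $y_i\equiv y_j$ modulo a maximal ideal $\pfr$ of $\Z[\rho]$, then the period $m$ of $0$ modulo $\pfr$ is a proper divisor of $n$. The $m$-th iterate of $x^2+\rho$ is congruent to $y_m$ modulo $x^2$. By induction, $y_{km}\equiv y_m\pmod{y_m^2}$ for every $k\ge1$. So $0=y_n=y_m(1+y_mx)$ for some $x\in\Z[\rho]$. This is impossible, because $y_m$ is a non-zero element of $\pfr$.

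For item 2, let $i\ge2$. We have $Q_i(t)>0$ for $t>0$, $t\le Q_i(t)<0$ for $-1<t<0$, and $Q_i(t)\ge|t|$ for $t\le-2$. The parameters $0$ and $-1$ have periods $1$ and $2$.
\end{proof}

Since $G_n$ is separable modulo $2$, the ring $R\otimes\Z_2$ is a product of rings of integers of unramified extensions of $\Q_2$. Let $\Phi$ be its Frobenius automorphism. For a unit $x$ of this ring, with Teichm\"uller representative $[x]$, define $\lambda(x)\in R/2R$ by
$$
x\equiv[x](1+2\lambda(x))\pmod4.
$$
Equivalently, $\Phi(x)\equiv x^2(1+2\lambda(x)^2)\pmod4$. The trace $\Tr$ from $R/2R$ to $\F_2$ is the sum over the roots of $G_n$ in $\bar\F_2$.

\begin{lemma}\label{lemlambda}
\begin{enumerate}
\item For units $x$ and $y$, we have $\sum_{v\mid2}(x,y)_v=\Tr(\lambda(x)\lambda(y))$.
\item If $i\not\equiv j\pmod n$, then $\lambda(y_{i+1}-y_{j+1})=y_j/(y_i+y_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
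Item 1 is classical, and we check it at one place $v$. Teichm\"uller representatives are squares, so we may take $x=1-2\alpha$ and $y=1-2\beta$. By \eqref{equnram}, we may assume that $\alpha$ is a unit. Put $u=1-4\alpha\beta=x+2\alpha y$. The Steinberg relation gives $(x/u,2\alpha y/u)_v=0$ and $(x,2\alpha)_v=0$. Expanding and using \eqref{equnram}, we get $(x,y)_v=(2,u)_v=\Tr(\bar\alpha\bar\beta)$.

For item 2, write $\Phi(y_i)=y_i^2+2u_i$. Applying $\Phi$ to $y_{i+1}=y_i^2+y_1$ gives
$$
u_{i+1}\equiv u_1+\rho y_i^2\equiv u_1+\rho^2+\rho y_{i+1}\pmod2.
$$
Since $y_n=u_n=0$, we obtain $u_1\equiv\rho^2$, and then $u_i\equiv\rho y_i$ for every $i$. Hence
$$
\frac{\Phi(y_i-y_j)}{(y_i-y_j)^2}\equiv\frac{y_i+y_j+2\rho}{y_i-y_j}=1+2\,\frac{y_j+\rho}{y_i-y_j}\pmod4.
$$
Replacing $(i,j)$ by $(i+1,j+1)$, we find $\lambda(y_{i+1}-y_{j+1})^2=y_j^2/(y_i+y_j)^2$.
\end{proof}

Let $a=r/s$ be admissible. Put $\delta=r-s\rho$, and let
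$$
B_n=\Norm(\delta)=s^{\deg G_n}G_n(a).
$$
By our choice of the sign of $s$ and Lemma \ref{lemunits}, $\delta$ is positive at each real root of $G_n$. In particular $B_n>0$. Write $\eta=t/(1+t)\in\F_2(t)$.

\begin{lemma}\label{lemorthogonal}
The integer $B_n$ is odd. If it is a square, then there is some $\xi$ in $\{1,\ t,\ 1+t,\ \eta,\ 1+\eta\}$ such that $\Tr(\lambda(w)\xi(\rho))=0$ for every unit $w$ of $R$.
\end{lemma}
\begin{proof}
The four excluded pairs $(r,s)$ correspond to the elements $1$, $-\rho$, $-1-\rho$ and $2+\rho$. These are positive at the real roots of $G_n$. They are units, because $\rho=y_1$, $1+\rho=y_2/y_1$, and $2+\rho=(y_3-y_2)/(y_1(y_2-y_1))$. We compare $\delta$ with one of them, say $\delta_0$, and write $\delta/\delta_0\equiv1+2\xi(\rho)\pmod4$.

If $s$ is even, we take $\delta_0=1$, and $\xi$ is $1$, $t$ or $1+t$. If $r$ and $s$ are odd, we take $\delta_0=-1-\rho$, and $\xi$ is $1$, $\eta$ or $1+\eta$. If $r$ is even, then $-\delta$ is congruent modulo $4$ to $-\rho$ or to $2+\rho$. We take this element as $\delta_0$, and $\xi=1$. In all cases $\delta$ is a unit at $2$, so $B_n$ is odd.

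Let $w=W(\rho)$ be a unit, with $W\in\Z[t]$. We apply Hilbert's reciprocity law to $(w,\delta/\delta_0)$ in each of the fields of which $R\otimes\Q$ is the product. The infinite places contribute nothing. If $\pfr$ lies above an odd prime $p$ and divides $\delta$, then $p\nmid s$ and $w\equiv W(a)\pmod\pfr$. The symbol at $\pfr$ is then $v_\pfr(\delta)f_\pfr\,\chi_p(W(a))$, where $f_\pfr$ is the residue degree. So the places above a prime factor $p$ of $B_n$ contribute $v_p(B_n)\chi_p(W(a))$, which vanishes if $B_n$ is a square. The other odd places contribute nothing. We conclude with item 1 of Lemma \ref{lemlambda}.
\end{proof}

We now show that no such $\xi$ exists. From here on, all polynomials are reduced modulo $2$. For $0<e<n$ and $j\ge0$, consider the unit $w=y_{e+1-j}-y_{1-j}$. By Lemma \ref{lemlambda} and \eqref{eqmod2}, we have $\lambda(w)^{2^j}=y_j/y_e$. The trace is invariant under squaring, so $\Tr(\lambda(w)\xi(\rho))$ is equal to
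$$
\Sigma(\xi;e,j)=\sum_{G_n(\theta)=0}H(\theta),\qquad\textrm{where }H=\xi^{2^j}Q_j/Q_e.
$$
This sum is additive in $\xi$. Let $s_d(\xi;e,j)$ be the sum of $H(\theta)$ over those roots $\theta$ of $Q_d$ which are neither roots of $Q_e$ nor poles of $\xi$. By \eqref{eqmod2}, it depends only on $j$ modulo $d$, and it vanishes if $d\mid j$.

Let $\Dcal$ be the set of divisors $d$ of $n$ such that $n/d$ is square-free. It has an even number of elements, and they are all multiples of the least one, which we call $k$. In the cases that we use, no root of $G_n$ is a root of $Q_e$ or a pole of $\xi$. So M\"obius inversion gives
\begin{equation}\label{eqmobius}
\Sigma(\xi;e,j)=\sum_{d\in\Dcal}s_d(\xi;e,j).
\end{equation}

\begin{lemma}\label{lemresidues}
Let $0<j<d$.
\begin{enumerate}
\item We have $s_d(1;1,j)=1$.
\item We have $s_d(t;1,j)=1$ if and only if $j=d-1$.
\item We have $s_d(\eta;1,j)=1$ if and only if $d$ and $j$ are both odd.
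\item If $d\ge4$ is even, then $s_d(\eta;2,1)=1$. Also $s_2(\eta;2,1)=0$.
\item If $d$ and $j$ are even, then $s_d(\eta;3,j)=1$, except when $(j,d)$ is congruent to $(0,2)$, $(0,4)$ or $(2,4)$ modulo $6$, where it is $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $q=2^j$. Since $Q_d'=1$, the sum $s_d$ is a sum of residues of $H\,dt/Q_d$. By the residue theorem, it equals the sum of the residues at the remaining poles. There is no residue at infinity when $H/Q_d$ has degree at most $-2$. This holds in all the cases of the lemma, except in item 2 with $j=d-1$.

In item 1, the only remaining pole is $0$, with residue $1$. In item 2 with $j<d-1$, there is no remaining pole. In item 2 with $j=d-1$, each non-zero root $\theta$ of $Q_d$ satisfies $\theta^q=Q_{d-1}(\theta)$ and $Q_{d-1}(\theta)^2=\theta$. So $H(\theta)=1$, and there is an odd number of such roots.

For $\xi=\eta$, the form is regular at $0$. At $t=1$, we use the local parameter $\zeta$ defined by $t=1+\zeta+\zeta^2$. Write $\bar\imath$ for the class of $i$ modulo $2$. We have
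$$
dt=d\zeta,\qquad Q_i=\bar\imath+\zeta+\zeta^{2^i},\qquad\eta^q=\zeta^{-q}(1+O(\zeta^{2q})).
$$
We denote the coefficient of $\zeta^m$ by $[\zeta^m]$.

In item 3, the only remaining pole is $1$. For odd $d$, the residue is
$$
[\zeta^{q-1}]\,\frac{\bar\jmath+\zeta}{(1+\zeta+\zeta^2)(1+\zeta)}=[\zeta^{q-1}]\,\frac{\bar\jmath+\zeta}{1+\zeta^3}=\bar\jmath,
$$
because $q\equiv2\pmod3$ for odd $j$ and $q\equiv1\pmod3$ for even $j$. For even $d$, the residue is
$$
[\zeta^q]\,\frac{(\bar\jmath+\zeta+\zeta^q)(1+\zeta)}{1+\zeta^3}=0.
$$
In item 4, the residue at $1$ is $[\zeta^3]\,(1+\zeta+\zeta^2)/(1+\zeta^3)=1$ when $d\ge4$. The sum $s_2$ is empty.

In item 5, the residue at $1$ is $[\zeta^q]\,(\zeta+\zeta^q)/(1+\zeta+\zeta^8)$. We have
$$
[\zeta^m]\,\frac1{1+\zeta+\zeta^8}=\sum_\beta\beta^{-m-1},
$$
where $\beta$ runs over the roots of the denominator. So this residue is $\sum\beta^{-q}+\sum\beta^{-1}=0$.

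The other remaining poles are the three roots $\theta$ of $G_3=t^3+t+1$. At such a root we have $\eta(\theta)=\theta^5$, $Q_1(\theta)=\theta$, $Q_2(\theta)=\theta^4$ and $Q_3(\theta)=0$. The powers $\theta$, $\theta^2$, $\theta^4$ have trace $0$, and the other powers have trace $1$. If $3\mid d$, then $Q_3Q_d=(t-\theta)^2(1+O((t-\theta)^2))$. The residue is then the derivative of $\eta^qQ_j$ at $\theta$, namely $\eta(\theta)^q$, which has trace $1$. If $3\nmid d$, the residue is $\eta(\theta)^qQ_j(\theta)/Q_d(\theta)$. Its values are as follows:
$$
\begin{array}{c|ccc}
&j\equiv0&j\equiv2&j\equiv4\\\hline
d\equiv2\pmod6&0&\theta^6&1\\
d\equiv4\pmod6&0&\theta^2&\theta^3
\end{array}
$$
Taking traces gives item 5.
\end{proof}

\begin{lemma}\label{lemnonzero}
For each $\xi$ in $\{1,\ t,\ 1+t,\ \eta,\ 1+\eta\}$, there are $e$ and $j$ such that $\Sigma(\xi;e,j)=1$.
\end{lemma}
\begin{proof}
We use \eqref{eqmobius} and Lemma \ref{lemresidues}. We take $e=1$, except in the last case.

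\emph{The case $\xi=1$.} Take $j=k$. All the $d\in\Dcal$ other than $k$ contribute $1$, and their number is odd.

\emph{The case $\xi=t$.} The contributing $d$ are those with $d\ge2$ and $d\mid j+1$. If $k\ge2$, take $j=k-1$. If $k=1$, take $j=n-1$.

\emph{The case $\xi=1+t$.} If $k\ge2$, or if $n$ is odd, take $j=k$. We have $\Sigma(1;1,k)=1$ and $\Sigma(t;1,k)=0$. Otherwise $n$ is even and square-free, and we take for $j$ an odd prime factor of $n$. All but two elements of $\Dcal$ contribute to $\Sigma(1;1,j)$, so it is $0$. The divisors $d\ge2$ of the even square-free number $\gcd(n,j+1)$ contribute to $\Sigma(t;1,j)$, so it is $1$.

\emph{The case $\xi=1+\eta$.} Take $j=n-k$. As in the first case, $\Sigma(1;1,j)=1$. If $d\in\Dcal$ is odd, then so is $k$, and the least residue $d-k$ of $j$ modulo $d$ is even. So $\Sigma(\eta;1,j)=0$.

\emph{The case $\xi=\eta$, with $4\nmid n$.} Take $j=k$, which is odd. The contributing $d$ are the odd ones other than $k$. Since $n$ has an odd prime factor, their number is odd.

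\emph{The case $\xi=\eta$, with $4\mid n$.} Every $d\in\Dcal$ is even. If $k=2$, then $\Sigma(\eta;2,1)=1$ by item 4. If $k\equiv0$ or $4\pmod6$, then $\Sigma(\eta;3,k)=1$ by item 5, because every $d\ne k$ contributes. Finally, let $k\equiv2\pmod6$ and $k>2$. For $d\ne k$, we have $s_d(\eta;3,2)=s_d(\eta;3,k)$. For $d=k$, these two values are $1$ and $0$. So one of $\Sigma(\eta;3,2)$ and $\Sigma(\eta;3,k)$ is $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proprational}]
Since $a$ is not $0$, $-1$ or $-2$, the orbit of $0$ is infinite. By Lemmas \ref{lemorthogonal} and \ref{lemnonzero}, there is an odd prime $p$ such that $v_p(B_n)$ is odd. It does not divide $s$, and $a$ is a root of $G_n$ modulo $p$. By item 1 of Lemma \ref{lemunits}, we have $v_p(c_i)=0$ for $0<i<n$. Hence $v_p(G_d(a))=0$ for each proper divisor $d$ of $n$, and $v_p(\bfr_n)=v_p(c_n)=v_p(B_n)$ is odd.
\end{proof}

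\section{The Galois group of $L_n$}\label{secgalois}

The following two lemmas are standard --- see \cite{St92} and \cite{Jones}. We include their short proofs.

\begin{lemma}\label{lemkummer}
Assume that the orbit of $0$ is infinite, and let $n\ge2$. If $f^{\circ(n-1)}$ is irreducible and $\bfr_n$ is not a square, then $[L_n:L_{n-1}]=2^{2^{n-1}}$ and $f^{\circ n}$ is irreducible.
\end{lemma}
\begin{proof}
The field $L_i$ is obtained from $L_{i-1}$ by adjoining the square roots of the numbers $\alpha-a$, where $\alpha$ runs over the roots of $f^{\circ(i-1)}$. The product of these numbers is $c_i$ for $i\ge2$, and $-c_1$ for $i=1$. Let $\pfr$ divide $\bfr_n$ to an odd power. For $i<n$, the $\alpha-a$ are units above $\pfr$, so $\pfr$ is unramified in $L_{n-1}$. Hence $c_n$ is not a square in $L_{n-1}$.

For $i=n$, the relations among the $\alpha-a$ modulo squares form a submodule of the permutation module over $\F_2$ of the $2$-group $\Gal(L_{n-1}/F)$. If this submodule were non-zero, it would contain a non-zero invariant vector. Since the action is transitive, this would mean that $c_n$ is a square in $L_{n-1}$. So the $2^{n-1}$ square roots are independent, and both statements follow.
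\end{proof}

\begin{lemma}\label{lemstable}
If $v(a)$ is positive and odd at some finite place $v$, then $a$ is stable.
\end{lemma}
\begin{proof}
We have $f^{\circ n}(x)\equiv x^{2^n}\pmod a$ and $v(c_n)=v(a)$. So all the roots of $f^{\circ n}$ have valuation $v(a)/2^n$, and this fraction is in lowest terms.
\end{proof}

The order of $[C_2]^n$ is $2^{2^{n-1}}$ times the order of $[C_2]^{n-1}$. So under the hypotheses of Lemma \ref{lemkummer}, the index of the Galois group is the same at levels $n-1$ and $n$. We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorems \ref{thmwindow} and \ref{thmdensity}]
By Proposition \ref{propcriterion} and Lemma \ref{lemkummer}, a stable parameter which satisfies the hypotheses of Proposition \ref{propcriterion} has open image. Theorem \ref{thmwindow} then follows from Proposition \ref{propwindow}.

For a finite set of primes $\pfr$, the $a\in\Ocal_F$ such that $v_\pfr(a)\ne1$ for each of them have density $\prod(1-\Norm\pfr^{-1}+\Norm\pfr^{-2})$. This product tends to $0$ as the set grows. By Lemma \ref{lemstable}, the stable elements of $\Ocal_F$ have density $1$. So Theorem \ref{thmdensity} follows from Proposition \ref{propdensity}.
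\end{proof}

\begin{proof}[Proof of Theorems \ref{thmrational} and \ref{thmnu}]
Let $a$ be admissible, with $f^{\circ2}$ irreducible. By Proposition \ref{proprational}, Lemma \ref{lemkummer} and induction, $a$ is stable and the index is the same at all levels $n\ge2$. At level $2$, a transitive subgroup of the dihedral group $[C_2]^2$ has index $1$ or $2$. The group of $f^{\circ2}=x^4+2ax^2+a^2+a$ is the whole dihedral group if and only if $-a$ and $a^2+a$ are independent modulo squares. This means that none of $-a$, $a^2+a$ and $-a-1$ is a square. Theorem \ref{thmrational} follows.

For $a=-\nu$, we have $(r,s)=(\nu,-1)$, which is admissible when $\nu\not\equiv2\pmod4$. The number $\nu(\nu-1)$ is never a square for $\nu\ge3$. This proves Theorem \ref{thmnu}.
\end{proof}

We illustrate the proof with $\nu=7$. Here $\delta=7+\rho$ and $\xi=\eta$, and we have
$$
c_1=-7,\qquad c_2=42,\qquad c_3=7\cdot251,\qquad c_4=42\cdot73501.
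$$
For $n=4$, the proof of Lemma \ref{lemnonzero} selects $e=2$ and $j=1$, that is, the unit $w=y_2$. Accordingly, the Jacobi symbol of $c_2=42$ modulo $B_4=73501$ is $-1$, since $73501$ is $5$ modulo $8$ and $1$ modulo $21$.

Each of the four classes excluded from Theorem \ref{thmrational} contains a pair $(r,s)$ for which $\delta$ is a unit, so that $B_n=1$ for every $n\ge3$. For this reason, no argument which uses only the signs of $\delta$ and its class modulo a power of $2$ can treat a whole such class. Some restriction is really needed: for $a=3$, the group is full at level $2$, but $c_2c_3=12\cdot147$ is a square, so it is not full at level $3$. Among the towers of \cite{CVV}, the excluded class is that of $\nu=2$. We therefore end with the following question.

\begin{question}
Does the equivalence in Theorem \ref{thmnu} also hold for the integers $\nu\ge6$ which are congruent to $2$ modulo $4$?
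\end{question}

\end{document}
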